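\documentclass[aps,prl,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{True first-order wetting and all possible wetting singularities in the layered two-dimensional Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wetting in the two-dimensional Ising model is solved exactly for ferromagnetic couplings that depend arbitrarily on the distance $n$ from the wall and tend to ordered bulk values. We give a necessary and sufficient condition for first-order wetting and determine all singularities that the surface free energy can have as a function of the surface field. They are the inverses of complete Bernstein functions, and each is produced by an arbitrarily weak inhomogeneity. Enhanced couplings leave the transition second order if and only if the enhancement has a finite first moment. For couplings $J(1+a/n^p)$ with $a>0$, wetting is truly first order at all $T<T_c$ if $p<2$, and below an explicit tricritical temperature if $p=2$. The anomalous susceptibility exponent $3/2$ found by Wu, Abraham and Indekeu holds for all short-ranged walls that can be wet, and varies continuously for $p=2$.
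\end{abstract}

\maketitle

A wall that prefers one of two coexisting phases is either covered by a macroscopic film of that phase (``wet'') or not (``nonwet''). The passage between these states is the wetting transition, reviewed in \cite{Fish,Diet,Bonn}. In two dimensions the reference result is Abraham's solution of the Ising model with a surface field, where the transition is of second order \cite{A1}. Wu, Abraham and Indekeu (WAI) extended the solution to a modified coupling $J_s$ within the first layer \cite{WAI}. They found that wetting remains second order at every finite $J_s$. For large $J_s$ it looks first order outside a critical region of width $e^{-8J_s/k_BT}$, and the surface susceptibility seems to diverge with exponent $3/2$. A different mechanism, an added defect line in the bulk, is known to give a first-order transition \cite{Forgacs}.

More is known for effective models, in which the interface is a single-valued line in a potential. There, a repulsion decaying more slowly than the inverse square of the distance makes wetting first order \cite{ZLK,PS}. An inverse-square tail gives the nonuniversal regimes of Lipowsky and Nieuwenhuizen \cite{LN}, which Collet, Dunlop and Huillet largely proved for a restricted solid-on-solid model \cite{CDH}. Parry and Malijevsk\'y recovered the WAI exponent from an interfacial Hamiltonian and computed the crossover function \cite{PM}. They predicted that marginal forces make the exponent nonuniversal, and proposed testing this in the Ising model with a long-ranged field.

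Here we stay with the full Ising model, let every layer have its own couplings, and settle three questions. Which walls give true first-order wetting at finite couplings? Where does Abraham's universality class end? Which singularities can occur at all? Along the way the exponents and the crossover function of \cite{LN,PM} are derived for the Ising model, with graded couplings in place of a field.

Take spins $\sigma(n,m)=\pm1$ with $0\le n\le N+1$ and $m$ periodic modulo $M$, and let
\begin{equation}
-\beta E=\sum_m\Big\{\sum_{n=0}^{N}K_n\,\sigma(n,m)\sigma(n+1,m)+\sum_{n=1}^{N}L_n\,\sigma(n,m)\sigma(n,m+1)\Big\},
\end{equation}
with $\beta=1/k_BT$. Rows $0$ and $N+1$ are frozen. Thus $K_0\equiv h_1>0$ is the surface field, and $L_1\equiv K_s=\beta J_s$ is the surface coupling, which may have either sign. The remaining sequence $K_1,L_2,K_2,L_3,\dots$ is the {\em profile}. We assume only that its terms are positive and that
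\begin{equation}
K_n\to K,\qquad L_n\to L,\qquad \tau\equiv2(K-L^*)>0,
\end{equation}
where $\tanh L^*=e^{-2L}$. The bulk is then ordered and $\tau$ is its reduced interfacial tension \cite{O}. The WAI model is the uniform profile. Power-law profiles were introduced by Hilhorst and van Leeuwen to study surface critical behavior at $T_c$ \cite{HvL}.

Boundary condition $A$ has all frozen spins positive. Boundary condition $B$ differs by $\sigma(0,m)=-1$ for $1\le m\le S$. As in \cite{A1,WAI}, the surface excess free energy is
\begin{equation}
\beta f=-\limsup_{S\to\infty}\frac1S\ln\lim_{N\to\infty}\lim_{M\to\infty}\frac{Z_B}{Z_A},
\end{equation}
and the wall is wet when $\beta f=\tau$. We approach the wetting field $h_{1w}$ from below at fixed temperature, and write
\[
\Delta h_1=h_{1w}-h_1,\quad \phi=\tau-\beta f,\quad m_1=\beta\frac{\partial f}{\partial h_1},\quad \chi_{11}=-\frac{\partial m_1}{\partial h_1},\quad \eta=e^{-4K_s}.
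\]
The symbols $\sim$, $\propto$ and $\asymp$ mean that the ratio of the two sides tends to 1, tends to a finite positive constant, and stays between two such constants, respectively. First order means that $m_1$ jumps, and second order means $\phi\propto(\Delta h_1)^2$.

For $j\ge0$ define a tridiagonal matrix $H_j$ on the sites $n\ge j$ by
\begin{equation}\label{H}
\langle v|H_j|v\rangle=\sum_{n\ge j}\big(\sinh K_n\cosh L_n^*\,v_n-\cosh K_n\sinh L_{n+1}^*\,v_{n+1}\big)^2,
\end{equation}
with $L_j^*$ replaced by 0. Put $g_j(\lambda)=\langle j|(H_j-\lambda)^{-1}|j\rangle$ and $G_j=(1+\lambda)g_j$. We drop the index when $j=1$. The matrix $H$ depends only on the profile. Its off-diagonal entries are denoted $-t_n$, and $t_n\to t=\frac14\sinh2K\sinh2L^*$. Its essential spectrum is the band $[\lambda_w,\lambda_w+4t]$, with $\lambda_w=\sinh^2(\tau/2)$. Let $\lambda_0\le\lambda_w$ be the bottom of its spectrum. We have $\lambda_0>0$, since a nonzero vector annihilating every term of \eqref{H} grows exponentially. We state five results and then prove them.

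(I) {\em For every profile, $\lambda=\sinh^2(\beta f/2)$ is the unique root in $(0,\lambda_0)$ of}
\begin{equation}\label{eos}
\sinh^2h_1=F(\lambda)\equiv\lambda\,[1+\eta\,G(\lambda)].
\end{equation}
{\em If there is no root, the wall is wet.}

A wetting transition therefore occurs at a finite field exactly when $\lambda_0=\lambda_w$ and $g_w\equiv g(\lambda_w-0)$ is finite. We call such profiles {\em wettable}. For them $\sinh^2h_{1w}=F(\lambda_w)$. For the uniform profile this reads $\cosh2h_{1w}=\cosh\tau+e^{2L-4K_s}\sinh\tau$, which contains the phase boundaries of \cite{A1,WAI}.

For a wettable profile set
\[
\psi_n=\lim_{\lambda\uparrow\lambda_w}\langle n|(H-\lambda)^{-1}|1\rangle,\quad c_n=t_n\psi_n\psi_{n+1},\quad P_\ell=\sum_{n\le\ell}\psi_n^2,\quad R_\ell=\sum_{n\le\ell}\frac1{c_n}.
\]

(II) {\em For every wettable profile, $\Delta h_1\asymp\inf_\ell\,(\phi P_\ell+1/R_\ell)$. The transition is first order if and only if $P_\infty<\infty$, and the jump of $m_1$ is then}
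\begin{equation}\label{jump}
\frac{2\sinh2h_{1w}}{\sinh\tau\,\big[1+\eta\,(g_w\cosh\tau+\frac14P_\infty\sinh^2\tau)\big]}.
\end{equation}

The next statement is the complete list of singularities.

(III) {\em Fix $K$, $L$ and $K_s$. For every wettable profile there is a finite, nonzero, positive measure $\rho$ on $(0,\infty)$ such that}
\begin{equation}\label{list}
\Delta h_1\propto\int\frac{\phi}{\phi+y}\,d\rho(y).
\end{equation}
{\em Conversely, every such $\rho$ is realized by a wettable profile, which can be chosen uniformly as close to the bulk couplings as desired.}

The integrals in \eqref{list} are the bounded complete Bernstein functions vanishing at the origin, familiar from Krein's theory of strings \cite{KK}. Any $\rho$ with $\int d\rho/y<\infty$ gives first-order wetting. A density $y^{\nu-1}$ on $(0,1)$, with $0<\nu<1$, gives $\phi\propto(\Delta h_1)^{1/\nu}$.

There are also walls whose transition has {\em no} critical exponent. Take $y_1=\frac12$ and $y_{k+1}=y_k^{k(k+1)}$, and give $\rho$ the mass $y_k^{1/k}$ at $y_k$. The integral in \eqref{list} is at least $\frac12\phi^{1/k}$ at $\phi=y_k$, while at $\phi=y_k^k$ it lies between constant multiples of $\phi$ and $\phi^{1-1/k}$. Hence $\ln\phi/\ln\Delta h_1$ has lower limit 1 and upper limit $\infty$. Such a wall alternates indefinitely between apparent first-order and apparent infinite-order wetting.

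Call a profile {\em enhancing} if none of its couplings is below the corresponding bulk value, and put $\delta_n=K_n-K+L_{n+1}-L$.

(IV) {\em Every enhancing profile is wettable. Its transition is second order if and only if $\sum_n n\delta_n<\infty$; otherwise $\phi/(\Delta h_1)^2\to\infty$. For the isotropic profile}
\begin{equation}\label{power}
K_n=L_n=K(1+a/n^p),\qquad K=\beta J,\quad a>0,\quad p>0,
\end{equation}
{\em with $p<2$, the transition is first order at every $T<T_c$ and every $K_s$. If $p<1$, then $h_{1w}\asymp T_c-T$ as $T\uparrow T_c$ at fixed $J_s/J$.}

In \cite{WAI}, both the first-order transition and the linear phase boundary required $J_s=\infty$.

The last result concerns short-ranged and marginal profiles, not necessarily enhancing. Suppose that
\begin{equation}\label{tail}
K_n=K+\frac{w}{n^2}+r_n,\qquad L_n^*=L^*-\frac{w'}{n^2}+r_n',\qquad \sum_n n(|r_n|+|r_n'|)<\infty,
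\end{equation}
and define
\begin{equation}\label{nu}
\nu^2=\frac14+\frac{(w+w')\sinh\tau}{t}.
\end{equation}
If $\nu=0$, we require the sum in \eqref{tail} to converge with an extra factor $\ln n$.

(V) {\em If $\nu^2<0$ the wall is never wet. If the profile is wettable, then, taking $\nu\ge0$,}
\begin{equation}\label{table}
\begin{array}{ll}
\nu=0: & \ln(1/\phi)\propto1/\Delta h_1,\\
0<\nu<1:\quad & \phi\propto(\Delta h_1)^{1/\nu},\quad \chi_{11}\propto(\Delta h_1)^{1/\nu-2},\\
\nu=1: & \phi\propto\Delta h_1/|\ln\Delta h_1|,\\
\nu>1: & \text{first order, with } \chi_{11}\propto(\Delta h_1)^{\nu-2}\text{ if }\nu<2 .
\end{array}
\end{equation}
{\em For $0<\nu<1$ there is a constant ${\cal A}>0$, depending only on the profile, such that}
\begin{equation}\label{cross}
2\Delta h_1-\phi\sim\eta{\cal A}\phi^\nu,\qquad
\chi_{11}\sim\frac{4\nu(1-\nu)\,\eta{\cal A}\phi^{\nu-2}}{(1+\nu\eta{\cal A}\phi^{\nu-1})^3}
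\end{equation}
{\em as $K_s\to\infty$ and $\Delta h_1\to0$ at any relative rate.}

By \eqref{cross}, the critical region has width $e^{-4K_s/(1-\nu)}$, and outside it $\chi_{11}$ appears to diverge with exponent $2-\nu$. Every wettable profile with $w=w'=0$ has $\nu=\frac12$, hence the width $e^{-8K_s}$ and the exponent $3/2$ of \cite{WAI}. For $1<\nu<2$ the same exponent $2-\nu$ describes a true divergence at a true first-order transition.

For the profile \eqref{power} with $p=2$ we have $t=\frac14$, $w=aK$, $w'=aK/\sinh2K$ and $\sinh\tau=\cosh2K-\coth2K$. Therefore
\begin{equation}
\nu^2=\frac14+4aK\cosh2K\Big(1-\frac1{\sinh^22K}\Big).
\end{equation}
This increases from $\frac14$ to $\infty$ as $T$ falls from $T_c$ to 0. Each $a>0$ thus has exactly one tricritical temperature, at which $\nu=1$, with first-order wetting below it. At the temperature $1/K=2$ used in \cite{WAI}, the tricritical amplitude is $a\approx0.88$.

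We turn to the proofs, beginning with (I) for $K_s>0$. The method is that of free fermions \cite{SML}. Layer-by-layer recursions go back to \cite{MW}, and a related tridiagonal matrix governs the magnetization of the zig-zag layered model \cite{CHM}.

Transfer along the wall, using the bond variables $\mathsf Z_n=\sigma(n)\sigma(n+1)$, $0\le n\le N$, and the operators $\mathsf X_n$ that reverse them. The spin $\sigma(n)$ is reversed by $\mathsf X_{n-1}\mathsf X_n$, and the wall spin $\sigma(0)=\prod_n\mathsf Z_n$ by $\mathsf X_0$. Up to a constant the transfer matrix is
\[
\mathsf T=\mathsf W^{1/2}\mathsf V\mathsf W^{1/2},\qquad
\mathsf V=\exp\sum_{n=0}^NK_n\mathsf Z_n,\qquad
\mathsf W=\exp\sum_{n=1}^NL_n^*\mathsf X_{n-1}\mathsf X_n .
\]
It is positive definite, and its entries are positive in the basis that diagonalizes the $\mathsf X_n$. Its largest eigenvalue $\Lambda$ is therefore simple, with a normalized eigenvector $\Omega$ in the sector $\sigma(0)=+1$. Since $\mathsf X_0$ commutes with $\mathsf W$,
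\[
\lim_{M\to\infty}Z_B/Z_A=\langle\Omega|\mathsf X_0(\mathsf T/\Lambda)^S\mathsf X_0|\Omega\rangle .
\]

Let $\mathsf a_n=\mathsf Z_0\cdots\mathsf Z_{n-1}\mathsf X_n$ and $\mathsf c_n=\mathsf Z_n\mathsf a_n$, so that $\mathsf X_{n-1}\mathsf X_n\mathsf a_n=-\mathsf c_{n-1}$. Conjugation by $\mathsf V$ rotates each pair $(\mathsf a_n,\mathsf c_n)$ hyperbolically through $2K_n$. Conjugation by $\mathsf W^{1/2}$ rotates each pair $(\mathsf c_{n-1},\mathsf a_n)$ through $-L_n^*$. Changing the sign of all $\mathsf c_n$ inverts both maps. So, for $\mathsf a(v)=\sum v_n\mathsf a_n$,
\[
\tfrac12\big[\mathsf T\mathsf a(v)\mathsf T^{-1}+\mathsf T^{-1}\mathsf a(v)\mathsf T\big]=\mathsf a(\mathsf Av),
\]
where $\mathsf A$ is the $\mathsf{aa}$ block of the symmetric product of the three rotations. With $x_n=\cosh L_n^*\,v_n$, $y_n=-\sinh L^*_{n+1}v_{n+1}$ and $L_0^*=v_{N+1}=0$, its quadratic form is
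\[
\sum_n\big[(x_n^2+y_n^2)\cosh2K_n+2x_ny_n\sinh2K_n\big]=\sum_n\big[v_n^2+2(x_n\sinh K_n+y_n\cosh K_n)^2\big].
\]
Thus $\mathsf A$ is $1+2H_0$ truncated to $n\le N$.

For real $v$ the operator $\mathsf a(v)$ is symmetric with square $\|v\|^2$. The map $v\mapsto\mathsf a(v)\Omega$ is therefore an isometry, and it intertwines $\mathsf A$ with $\frac12(\mathsf T/\Lambda+\Lambda\mathsf T^{-1})$. Now use $0<\mathsf T/\Lambda\le1$ and $\mathsf X_0=\mathsf a_0$, and let $N\to\infty$. The truncations converge strongly, and we obtain
\begin{equation}\label{ratio}
\frac{Z_B}{Z_A}=\langle0|\exp\big(-2S\,\mathrm{arsinh}\sqrt{H_0}\big)|0\rangle .
\end{equation}
The vector $|0\rangle$ is cyclic. Hence $\sinh^2(\beta f/2)$ is the bottom of the spectrum of $H_0$, which is the first singularity of $G_0$ on the positive axis.

To locate it, put $x=\sinh^2K_j$ and $z=\sinh^2L_{j+1}^*$, so that $z/(1+z)=e^{-4L_{j+1}}$. Deleting the first row and column of $H_j$ leaves $H_{j+1}$ with two changes. Its first diagonal entry $d$ becomes $(1+z)d+(1+x)z$, and its first off-diagonal entry gains a factor $\sqrt{1+z}$. Taking Schur complements gives
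\[
\frac1{g_j}=x-\lambda-\frac{x(1+x)z}{(1+x+\lambda)z+(1+z)/g_{j+1}},
\]
which rearranges to
\begin{equation}\label{rec}
1+G_j=\frac{\cosh^2K_j\,(1+e^{-4L_{j+1}}G_{j+1})}{\sinh^2K_j-\lambda\,(1+e^{-4L_{j+1}}G_{j+1})}.
\end{equation}
For $j=0$ the denominator is $\sinh^2h_1-F(\lambda)$, and $F$ increases from 0 on $(0,\lambda_0)$. A root of \eqref{eos} is therefore the first singularity of $G_0$. If there is no root, $G$ stays bounded, so $\lambda_0$ is not an isolated eigenvalue and must equal $\lambda_w$. Then $G_0$ is regular below $\lambda_w$. It is singular at $\lambda_w$, since otherwise \eqref{rec} would make $G$ meromorphic at a point of the essential spectrum.

To include $K_s\le0$, rewrite \eqref{ratio} as
\begin{equation}\label{gen}
\sum_{S\ge1}\frac{Z_B}{Z_A}(\zeta^S-\zeta^{-S})=\frac{\zeta-\zeta^{-1}}4\,g_0\Big(\frac{\zeta+\zeta^{-1}-2}4\Big),\qquad|\zeta|=1 .
\end{equation}
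For every real $K_s$, \eqref{rec} defines a function $g_0$ regular on $[-1,0]$. At finite $N$ the Fourier coefficients of both sides of \eqref{gen} are real analytic in $K_s$, those on the left by the Perron--Frobenius theorem in the spin basis. So \eqref{gen} holds for all $K_s$, and it survives $N\to\infty$ because $g$ converges uniformly on $[-1,0]$. The series $\sum_S\zeta^SZ_B/Z_A$ has positive coefficients. By Pringsheim's theorem its radius of convergence $e^{\beta f}$ is its first positive singularity, which by \eqref{gen} corresponds to that of $G_0$. This completes (I).

For (II), let $\epsilon=\lambda_w-\lambda\sim\frac12\phi\sinh\tau$ and $u_n=\langle n|(H-\lambda)^{-1}|1\rangle$. Because $H$ has negative off-diagonal entries, the $u_n$ are positive and increase with $\lambda$. Their limits $\psi_n$ are finite, by $\psi_1=g_w$ and the three-term recurrence, and $(H-\lambda_w)\psi=|1\rangle$. The resolvent identity and monotone convergence give
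\begin{equation}\label{b}
b(\epsilon)\equiv g_w-g(\lambda)=\epsilon\sum_n\psi_nu_n,\qquad g'(\lambda_w-0)=\lim_{\epsilon\to0}b/\epsilon=P_\infty\in(0,\infty].
\end{equation}
Differentiating \eqref{eos} gives $m_1=2\sinh2h_1/[F'(\lambda)\sinh\beta f]$. This proves the first-order criterion and \eqref{jump}. Subtracting \eqref{eos} from its value at the transition gives
\begin{equation}\label{dh}
\Delta h_1\sinh2h_{1w}\sim(1+\eta g_w\cosh\tau)\,\epsilon+\tfrac14\eta\,b\sinh^2\tau,\qquad\text{so}\quad\Delta h_1\propto b .
\end{equation}

Next, $1/g$ is the infimum of $\langle v|H-\lambda|v\rangle$ over finitely supported $v$ with $v_1=1$. Substituting $v_n=\psi_nz_n/g_w$ and summing by parts, we find
\[
\frac{g_w}{g}\,b=\inf_{z_1=1}\sum_n\big[c_n(z_{n+1}-z_n)^2+\epsilon\psi_n^2z_n^2\big].
\]
It follows that, for any $0<\theta<1$,
\begin{equation}\label{bounds}
\inf_\ell\Big[\theta^2\epsilon P_\ell+\frac{(1-\theta)^2}{R_\ell}\Big]\le\frac{g_w}g\,b\le\inf_\ell\Big[\epsilon P_\ell+\frac1{R_\ell}\Big].
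\end{equation}
For the upper bound take $z_n=\max(0,1-R_{n-1}/R_\ell)$. For the lower bound let $\ell+1$ be the first site with $z_n<\theta$, and apply the Cauchy--Schwarz inequality to the drop of $z$ up to that site. Estimates of this kind are standard for strings \cite{KK,Kas}. With \eqref{dh} they complete (II). Since $b\to0$, they also show that $R_\infty=\infty$.

To prove (III), let $\mu$ be the spectral measure of $H$ in the vector $|1\rangle$. Then
\begin{equation}\label{stieltjes}
b(\epsilon)=\int\frac{\epsilon}{\epsilon+y}\,\frac{d\mu(\lambda_w+y)}{y},
\end{equation}
and $d\mu/y$ has the finite mass $g_w$. As $b$ is increasing and concave, $b(\epsilon)\sim b(\frac12\phi\sinh\tau)$. Rescaling $y$ gives \eqref{list}.

Conversely, let $\rho$ be given and let $\tilde\rho$ be its image under $y\mapsto\frac12y\sinh\tau$. Define a probability measure on the band by
\[
d\mu(\lambda_w+y)=\text{const}\cdot y\,[d\tilde\rho(y)+y\,dy],\qquad0<y<4t .
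\]
Then $\int d\mu/y<\infty$, and \eqref{stieltjes} is asymptotically proportional to the integral in \eqref{list}. Indeed, both are asymptotically linear if $\int d\rho/y<\infty$, and otherwise the cutoff and the added density make a negligible change of order $\epsilon$. We must show that $\mu$ comes from positive couplings with the prescribed limits.

Let $H$ be the recurrence matrix of the orthonormal polynomials of $\mu$, with signs chosen so that its off-diagonal entries $-t_n$ are negative. Rakhmanov's theorem \cite{Rak} states that if a measure carried by an interval $[x_-,x_+]$ has an almost everywhere positive density there, then $H_{nn}\to(x_++x_-)/2$ and $t_n\to(x_+-x_-)/4$. In our case $H_{nn}\to\lambda_w+2t$ and $t_n\to t$.

Since $H\ge\lambda_w>0$, Cholesky factorization gives positive $d_n,q_n$ with $H_{nn}=d_n+q_{n-1}$ and $t_n^2=d_nq_n$, where $q_0=0$. Here $1/d_n$ is the last diagonal entry of the inverse of the $n\times n$ truncation of $H$. All truncations have their spectrum in the band, where $1/x$ is a uniform limit of polynomials. Hence $1/d_n$ tends to the corner entry of the inverse of the constant half-infinite matrix. In other words, $d_n$ tends to the larger root of $d+t^2/d=\lambda_w+2t$, so that
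\[
d_n\to\sinh^2K\cosh^2L^*,\qquad q_n\to\cosh^2K\sinh^2L^* .
\]
Starting from $L_1^*=0$, define positive couplings successively by
\[
\sinh^2K_n=\frac{d_n}{1+\sinh^2L_n^*},\qquad\sinh^2L^*_{n+1}=\frac{q_n}{1+\sinh^2K_n}.
\]
Then $H$ has the form \eqref{H}. On bounded sets of positive $x$, the map $x\mapsto d/(1+x)$ is a strict contraction in $\ln x$. The iteration therefore converges to the fixed point of its limiting form, which is $(K,L^*)$.

Finally, $H_j$ is the matrix $H$ of the profile with its first $j-1$ layers removed. If $H_j$ is wettable, so is $H_{j+1}$, by (I) with field $K_j$. The denominator of \eqref{rec} is then positive at $\lambda_w$, so $G_j$ is a smooth function of $(\lambda,G_{j+1})$ there, with positive partial derivatives. Writing $\Delta G_j=G_j(\lambda_w)-G_j(\lambda_w-\epsilon)$, and recalling that $\Delta G_j/\epsilon$ has a limit in $(0,\infty]$, we get
\begin{equation}\label{strip}
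\Delta h_1\propto\Delta G_1\propto\Delta G_2\propto\cdots .
\end{equation}
Removing layers thus preserves the singularity, and removing enough of them makes the profile as close to uniform as we wish. This proves (III).

We prove (V) before (IV). For $n\ge2$,
\[
[(H-\lambda_w)v]_n=t_n(v_n-v_{n+1})+t_{n-1}(v_n-v_{n-1})+V_nv_n .
\]
Here $V_n$ is a smooth function of $K_{n-1},K_n,L_n^*,L_{n+1}^*$. It equals $\sinh^2(K_n-L_n^*)-\lambda_w$ when $K_{n-1}=K_n$ and $L_{n+1}^*=L_n^*$. Hence $V_n=t(\nu^2-\frac14)/n^2$, up to a remainder with the summability assumed in \eqref{tail}.

For a smooth $U$ with compact support in $(0,\infty)$, the vector $v_n=U(n/\ell)$ satisfies
\[
\lim_{\ell\to\infty}\ell\,\langle v|H-\lambda_w|v\rangle=t\int\Big[U'^2+\frac{\nu^2-\frac14}{x^2}U^2\Big]dx .
\]
If $\nu^2<0$ this can be made negative, because the constant $\frac14$ in Hardy's inequality is sharp. Then $\lambda_0<\lambda_w$ and the wall is never wet.

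Let $\nu\ge0$. Put $s_n=\sum_{k<n}t/t_k=n+O(1)$ and $\omega_n=s_n^{1/2-\nu}$. Since $t_n-t=O(1/n)$, the mean value theorem for second divided differences gives $[(H-\lambda_w)\omega]_n=e_n\omega_n$, where $e_n$ again has the summability of \eqref{tail}. The vector $\omega_nz_n$ is annihilated by $H-\lambda_w$ at large $n$ if
\[
z_n=1+\sum_{k>n}e_k\omega_k^2\Big(\sum_{j=n}^{k-1}\frac1{t_j\omega_j\omega_{j+1}}\Big)z_k .
\]
The kernel is $O(k|e_k|)$, with an extra factor $\ln k$ if $\nu=0$. For large $n$ the equation is therefore a contraction on bounded sequences, and $z_n\to1$. This yields a solution $\tilde\psi_n\sim n^{1/2-\nu}$.

Wettable profiles exist for every $\nu\ge0$, as one sees by removing layers. For large $j$, $H_j-\lambda_w$ maps the positive vector $(\tilde\psi_j\cosh L_j^*,\tilde\psi_{j+1},\tilde\psi_{j+2},\dots)$ to a multiple of $|j\rangle$. The multiple is positive, because $\sinh^2K-\lambda_w-t/\cosh^2L^*=\frac12e^{-2L}\sinh\tau>0$. Summation by parts, as above, then shows that $H_j$ is wettable.

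For a wettable profile, both $\sum1/(t_n\tilde\psi_n\tilde\psi_{n+1})$ and $R_\infty$ diverge. If the Wronskian of $\psi$ and $\tilde\psi$ were nonzero, $|\psi_n/\tilde\psi_n|$ and its reciprocal would both tend to infinity. Therefore
\begin{equation}\label{psi}
\psi_n\sim Cn^{1/2-\nu},\qquad C>0 .
\end{equation}
By (II), the transition is first order exactly when $\nu>1$. Inserting \eqref{psi} in \eqref{bounds} gives $b\asymp\epsilon^\nu$ for $0<\nu<1$. For $\nu=0$, letting $\theta\to0$ gives $b\sim2tC^2/|\ln\epsilon|$. For $\nu=1$, letting $\theta\to1$ gives $b\sim\frac12C^2\epsilon|\ln\epsilon|$. These last two estimates prove the first and third lines of \eqref{table}.

For $0<\nu<1$ and $1<\nu<2$ we need exact amplitudes. Let $U_n=u_n/\psi_n\in(0,1)$ and $\xi=\sqrt{t/\epsilon}$. Green's identity and \eqref{b} give
\begin{equation}\label{flux}
c_n(U_n-U_{n+1})=b-\epsilon\sum_{k\le n}\psi_k^2U_k=\epsilon\sum_{k>n}\psi_k^2U_k,\qquad1-U_1=b/g_w .
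\end{equation}
So $U_n$ decreases. Summing from $n$ to $2n$ gives $1\ge\text{const}\cdot\epsilon n^2U_{3n}$, that is, $U_n=O(\xi^2/n^2)$. For $\nu<1$, bounding \eqref{flux} by $b$ gives $1-U_n=O((n/\xi)^{2\nu})$. For $\nu>1$, using $U_k\le1$ gives $1-U_n=O(n^2/\xi^2)$.

By Helly's selection theorem, $U_{\lceil x\xi\rceil}$ has pointwise limits $U(x)$ along subsequences as $\epsilon\to0$. The bounds just obtained allow dominated convergence in \eqref{flux}, so each limit obeys
\[
-x^{1-2\nu}U'(x)=\int_x^\infty y^{1-2\nu}U(y)\,dy,\qquad U(0+)=1 .
\]
The only bounded solution is $U=2^{1-\nu}x^\nu{\cal K}_\nu(x)/\Gamma(\nu)$, with ${\cal K}_\nu$ the modified Bessel function. Near the origin,
\[
U=1+\frac{x^2}{4(1-\nu)}-\frac{\kappa_\nu}{2\nu}x^{2\nu}+\cdots,\qquad\kappa_\nu=2^{1-2\nu}\frac{\Gamma(1-\nu)}{\Gamma(\nu)} .
\]
Letting $x\to0$ in the equation for $U$ shows that $\kappa_\nu$ equals $\int_0^\infty x^{1-2\nu}U\,dx$ if $\nu<1$, and $\int_0^\infty x^{1-2\nu}(U-1)\,dx$ if $1<\nu<2$. Dominated convergence in \eqref{b} now yields
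\begin{equation}\label{amp}
\kappa_\nu C^2t^{1-\nu}\epsilon^\nu\sim
\begin{cases}b,&0<\nu<1,\\ b-P_\infty\epsilon,&1<\nu<2.\end{cases}
\end{equation}
A power-law asymptotic relation may be differentiated when the derivative is monotone \cite{BGT}. By \eqref{stieltjes} both $b'$ and $b''$ are monotone, so \eqref{amp} can be differentiated twice.

Regard $h_1$ as a function of $\gamma=\beta f$, so that $\chi_{11}=h_1''/h_1'^3$. Equation \eqref{eos} reads
\[
2h_1=\gamma+\Xi(\gamma,\eta Q),\qquad\Xi(\gamma,z)=\mathrm{arcosh}(\cosh\gamma+z)-\gamma,\qquad Q=\tfrac12g\sinh^2\gamma .
\]
The function $\Xi$ is smooth and vanishes at $z=0$. Also $\Xi_z>0$ and $\Xi_z(\tau,0)=1/\sinh\tau$. Uniformly for bounded $\eta$, then,
\begin{equation}\label{deriv}
2h_1'=1+\eta\,\Xi_zQ'+O(\eta),\qquad2h_1''=\eta\,\Xi_zQ''+O\big(\eta(1+Q'^2)\big).
\end{equation}
For $0<\nu<1$, \eqref{amp} gives $Q'\sim\nu{\cal A}\phi^{\nu-1}\sinh\tau$ and $Q''\sim\nu(1-\nu){\cal A}\phi^{\nu-2}\sinh\tau$, with
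\begin{equation}
{\cal A}=\kappa_\nu C^2t^{1-\nu}\big(\tfrac12\sinh\tau\big)^{1+\nu}.
\end{equation}
For $1<\nu<2$, $Q'$ has a finite limit and $Q''\propto\phi^{\nu-2}$. In both ranges $Q''\gg1+Q'^2$. At fixed $\eta$, \eqref{dh} and \eqref{deriv} give the remaining entries of \eqref{table}. For $\eta\to0$, \eqref{deriv} and its integral give \eqref{cross}. This proves (V).

As a check, the uniform isotropic profile has $\psi_n=g_w/\cosh K^*$ for $n\ge2$ and $g_w=2e^{2K}/\sinh\tau$. Hence ${\cal A}=(e^{4K}-1)/\sqrt{2\sinh\tau}$. Outside the critical region \eqref{cross} becomes $\phi\approx2\Delta h_1-e^{-4K_s}(e^{4K}-1)\sqrt{\Delta h_1/\sinh\tau}$. This is the strong-coupling expansion of \cite{WAI}, amplitude included.

It remains to prove (IV). By \eqref{rec}, $G_j$ is a power series with nonnegative coefficients in $\lambda$, $1/\sinh^2K_j$ and $e^{-4L_{j+1}}G_{j+1}$. Iterate from $G_{N+1}=0$ and let $N\to\infty$. Every Taylor coefficient of $G_j$ at $\lambda=0$ is then nonnegative and nonincreasing in each coupling. The radius of convergence is the bottom of the spectrum of $H_j$. We obtain a comparison principle: at fixed bulk values, strengthening couplings preserves wettability and can only lower $G_j(\lambda_w)$ and $\Delta G_j$. In particular, it preserves first-order wetting.

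For the uniform profile, \eqref{rec} is a quadratic equation for $G=G^u$, with discriminant
\[
(1-e^{-4L})^2(\lambda_w-\lambda)(\lambda_w+4t-\lambda).
\]
This profile is thus wettable, with double root $G^u_w=e^{2L}\coth(\tau/2)$ at $\lambda_w$ and $\Delta G^u\propto\sqrt\epsilon$. By comparison, all enhancing profiles are wettable. Those with $\sum n\delta_n<\infty$ are second order by (V).

Suppose instead that $\sum n\delta_n=\infty$. At $\lambda=\lambda_w$, write \eqref{rec} as $G_n=\Psi_n(G_{n+1})$, and let $\Psi$ be the same map with bulk couplings. It is a M\"obius map, convex on $[0,G^u_w]$, with the double fixed point $G^u_w$. So for some $\alpha>0$,
\begin{equation}\label{parab}
\Psi(G^u_w-x)=G^u_w-\frac{x}{1+\alpha x}.
\end{equation}
Put $x_n=G_w^u-G_n(\lambda_w)\ge0$. Comparing power series term by term gives $\Psi_n'\le\Psi'$. Keeping only the terms of order $\lambda^0$, and using $G_{n+1}\ge1/\sinh^2K_{n+1}$, gives $\Psi(G_{n+1})-\Psi_n(G_{n+1})\ge c\,\delta_n$ with a constant $c>0$. Consequently, using also the convexity of $\Psi_n$,
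\[
x_n\ge c\,\delta_n+\frac{x_{n+1}}{1+\alpha x_{n+1}},\qquad\Delta G_n\le\frac{\Delta G_{n+1}}{(1+\alpha x_{n+1})^2}+O(\epsilon).
\]
If $\Pi=\prod_n(1+\alpha x_n)$ were finite, the first inequality would give $x_n\ge(c/\Pi)\sum_{k\ge n}\delta_k$. Then $\sum x_n$ would diverge, a contradiction. So $\Pi=\infty$. Iterating the second inequality up to layer $j$ and using $\Delta G_j\le\Delta G^u$, we find
\[
\limsup_{\epsilon\to0}\frac{\Delta G_1}{\sqrt\epsilon}\le\text{const}\prod_{n=2}^j(1+\alpha x_n)^{-2}\longrightarrow0\qquad(j\to\infty).
\]
By \eqref{strip}, $\phi/(\Delta h_1)^2\to\infty$.

For $p<2$, the profile \eqref{power} dominates the one with $K_n=K+\min(aK/n^p,w/n^2)$ and $L_n=K$. For large $w$ the latter has $\nu>1$, so both give first-order wetting. Lastly, \eqref{parab} shows that $\Psi(G)-G\le\Psi(0)=(1+\lambda_w)/(\sinh^2K-\lambda_w)$ on $[0,G_w^u]$. At $\lambda_w$ we therefore have $G_n\le\Psi(0)+e^{-4(L_{n+1}-L)}G_{n+1}$. For $p<1$, iteration gives
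\[
G(\lambda_w)\le\Psi(0)\sum_{n\ge1}\exp\Big(-4aK\sum_{k=2}^nk^{-p}\Big),
\]
which stays bounded as $T\uparrow T_c$. Then \eqref{eos} gives $h_{1w}\asymp\tau\asymp T_c-T$, and (IV) is proved.

These results have a simple physical reading. The matrix $H$ acts as a one-particle Hamiltonian for the interface, with overhangs and bulk fluctuations included exactly. The surface coupling enters \eqref{eos} only through the tunneling factor $e^{-4K_s}$. It can make the critical region as narrow as one likes, but by \eqref{strip} neither it nor any finite number of further layers can change the singularity. That is decided by the tail of the profile, which plays the part of a substrate potential although all bonds join nearest neighbors. The singularities derived here are those in the surface field at fixed temperature. We have not treated the surface specific heat, or couplings that vary along the wall.

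To summarize, the exact solution of wetting in the $2d$ Ising model extends from one modified layer to arbitrary profiles, and the possible singularities are precisely those of \eqref{list}. For enhanced couplings, Abraham's universality class ends where the first moment of the enhancement diverges. True first-order wetting needs no infinite coupling: an arbitrarily weak power-law enhancement that decays more slowly than $1/n^2$ produces it at every temperature below $T_c$.

\end{document}
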